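\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dS}{\,{\rm d}S}

\begin{document}

\title[Steady self-propulsion with slip: a short proof]{A Short Existence Proof for the Steady Self-Propelled Motion of a Rigid Body with Navier-Slip Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v casov\'a, Roy and Silvestre proved that a rigid body in a three-dimensional Navier--Stokes fluid, driven through Navier-slip boundary conditions, has a steady weak motion when the normal part of the thrust is small. We give a short, self-contained proof of their theorem. It is carried out directly in the exterior domain and needs no invading domains, auxiliary Stokes problem, elliptic regularity or special basis. It applies to $C^{1,1}$ bodies and to square-integrable tangential data of any size. We also show by an example that the tangential term in the estimate accompanying the theorem must carry a constant, which the original statement omits.
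\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body immersed in a viscous liquid can move without any external force, by sliding parts of its surface or by ejecting and absorbing liquid. Seen from the body, a steady motion of this kind solves the Navier--Stokes equations in an exterior domain. The translational and angular velocities of the body are additional unknowns, determined by the balance of forces and torques.

Weak solutions of such coupled steady problems were constructed by Weinberger \cite{We} and Serre \cite{Se} for a falling body, and by Galdi \cite{Ga99} for a self-propelled body with Dirichlet conditions. Time-dependent problems with slip are studied in \cite{PS,NRRS}. The steady self-propelled problem with slip was solved by Ne\v casov\'a, Roy and Silvestre \cite[Theorem 3.1]{NRS1}, and theirs is the only proof known to us. They obtain a Korn inequality on truncated domains from a series of boundary identities. On each truncated domain they solve a coupled Stokes problem, prove its $H^2$ regularity and build a basis of eigenfunctions. Two limit passages then give the solution. Their later paper \cite{NRS2} concerns Dirichlet conditions, for which only the flux has to be small. It also uses invading domains and a generalized Stokes operator.

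Here we prove the existence theorem of \cite{NRS1} in three short steps.

First, we extend the fluid velocity into the body modulo a rigid motion. This reduces the exterior Korn inequality to an identity in $\R^3$, with no use of the slip condition or of the curvature of the boundary. The friction term then controls the velocity of the body by the triangle inequality (Lemma \ref{lem:korn}).

Second, we extend the normal datum by a field that is exactly a point source outside a ball. One integration by parts puts the derivative in the convective term on this field, and H\"older's inequality gives the a priori bound (Lemmas \ref{lem:ext} and \ref{lem:N}).

Third, Brouwer's theorem lets us satisfy the weak formulation for any finite set of test functions. By the finite intersection property, we can satisfy it for all of them at once. Neither a basis nor a density theorem for solenoidal slip fields is required.

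The tools are not new; our contribution is the shorter route. Korn inequalities in unbounded domains go back to Kondrat'ev and Oleinik \cite{KO}, and extension modulo rigid motions is a standard device for perforated elastic bodies \cite[Chapter I]{OSY}. The use of a point source and of its invariance under rotations is taken from \cite{NRS1}. The application of Brouwer's theorem to steady flows is classical \cite{Fu,Li}. The finite intersection argument comes from the theory of monotone operators \cite{Br}; see \cite{Fr} for the related existence theory for weakly continuous operators.

Section \ref{sec:model} recalls the equations. Section \ref{sec:main} states the theorem and compares it with the formulation in \cite{NRS1}. The whole proof is in Section \ref{sec:proof}. Section \ref{sec:const}, which the proof does not use, shows that one coefficient in the estimate printed in \cite{NRS1} has to be corrected.

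\section{Description of the model}\label{sec:model}

The body is a compact set $\mc B_0\subset\R^3$ with mass $m$ and inertia matrix $J_0$. The fluid fills the exterior domain $\Omega=\R^3\setminus\mc B_0$, and the unit normal $n$ on $\partial\Omega$ points into the body. The friction coefficient $\alpha>0$ is fixed, and $\Rey\ge0$ is the Reynolds number. We put $\D(v)=\frac12(\nabla v+(\nabla v)^\top)$ and $\mathbb T(v,p)=2\D(v)-p\mathbb I$.

Given a thrust velocity $v_*$ on $\partial\Omega$, one seeks the velocity $v$ and pressure $p$ of the fluid, and the velocity $V(x)=\xi+\omega\times x$ of the body, such that
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\nabla\cdot\mathbb T(v,p)=\Rey\,\big[((v-V)\cdot\nabla)v+\omega\times v\big],\qquad \nabla\cdot v=0 &&\text{in }\Omega,\\
&(v-V)\cdot n=v_*\cdot n,\qquad 2[\D(v)n]\times n+\alpha(v-V)\times n=\alpha v_*\times n &&\text{on }\partial\Omega,\\
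&v(x)\to0 &&\text{as }|x|\to\infty,\\
&\Rey\,m\,\omega\times\xi=-\int_{\partial\Omega}\big[\mathbb T(v,p)n-\Rey\,(v_*\cdot n)v\big]\dS,\\
&\Rey\,\omega\times J_0\omega=-\int_{\partial\Omega}x\times\big[\mathbb T(v,p)n-\Rey\,(v_*\cdot n)v\big]\dS.
\end{aligned}
\right.
\end{equation}
The system is derived in \cite[Section 2]{NRS1}.

\section{Main results}\label{sec:main}

\subsection{Notation}
The norms of $L^q(\mc O)$, $H^1(\mc O)$ and $H^{1/2}(\partial\Omega)$ are written $\|\cdot\|_{q,\mc O}$, $\|\cdot\|_{1,2,\mc O}$ and $\|\cdot\|_{1/2,2,\partial\Omega}$. The tangential part of a field $u$ on $\partial\Omega$ is $[u]_\tau=u-(u\cdot n)n$. We denote by $\mc R$ the space of rigid velocities $x\mapsto\xi+\omega\times x$. With $\rho(x)=(1+|x|^2)^{1/2}$, let
\[
H^{1,0}_\rho(\Omega)=\{u:\ u/\rho\in L^2(\Omega),\ \nabla u\in L^2(\Omega)^3\}.
\]
This is a separable Hilbert space. Multiplication by cut-off functions shows that its elements with bounded support are dense. We set $B_R=\{|x|<R\}$ and $\Omega_R=\Omega\cap B_R$, and we fix $R_0$ with $\mc B_0\subset B_{R_0}$.

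We use the standard extension, trace and embedding theorems for $H^1$, Hardy's inequality in $\R^3$, and three textbook facts. In the first two, $\mc O\subset\R^3$ is a bounded Lipschitz domain and $C=C(\mc O)$.
\begin{itemize}
\item[(K)] For each $u\in H^1(\mc O)^3$ there is $Z\in\mc R$ with $\|u-Z\|_{1,2,\mc O}\le C\|\D(u)\|_{2,\mc O}$ (Korn's inequality, \cite[Chapter I, \S2]{OSY}).
\item[(S)] Each $\beta\in H^{1/2}(\partial\mc O)^3$ with zero total flux through $\partial\mc O$ is the trace of a solenoidal field $w$ with $\|w\|_{1,2,\mc O}\le C\|\beta\|_{1/2,2,\partial\mc O}$ (\cite[Section III.3]{G}).
\item[(B)] If $P$ is a continuous map of a finite-dimensional Euclidean space into itself, $M>0$, and $P(c)\cdot c\ge0$ for $|c|=M$, then $P$ has a zero with $|c|\le M$ (a form of Brouwer's theorem, \cite[Chapter 1, Lemma 4.3]{Li}).
\end{itemize}

\subsection{Main results}
Weak solutions are defined in Definition \ref{def:weak} below. Let
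\[
\sigma(x)=\frac{x}{4\pi|x|^3},\qquad \Phi=\int_{\partial\Omega}v_*\cdot n\dS .
\]

\begin{theorem}\label{thm:main}
Let $\partial\Omega$ be of class $C^{1,1}$. There are positive constants $c_0$ and $C$, depending only on $\Omega$ and $\alpha$, with the following property. If $v_*\cdot n\in H^{1/2}(\partial\Omega)$, $v_*\times n\in L^2(\partial\Omega)^3$ and
\begin{equation}\label{eq:small}
\Rey\,\|v_*\cdot n\|_{1/2,2,\partial\Omega}\le c_0,
\end{equation}
then \eqref{eq:NS} has a weak solution $(v,V)\in H^{1,0}_\rho(\Omega)^3\times\mc R$ such that
\begin{equation}\label{eq:est}
\|\D(v)\|_{2,\Omega}+\alpha\|[v-V]_\tau\|_{2,\partial\Omega}+|\xi|+|\omega|
\le C\big(\|v_*\cdot n\|_{1/2,2,\partial\Omega}+\alpha\|[v_*]_\tau\|_{2,\partial\Omega}\big).
\end{equation}
In particular, there are $C_1,C_2>0$, depending only on $\Omega$ and $\alpha$, such that the conclusion holds whenever
\begin{equation}\label{eq:smallNRS}
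\Rey\,|\Phi|<C_1,\qquad \Rey\,\|(v_*\cdot n)n-\Phi\sigma\|_{1/2,2,\partial\Omega}<C_2 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:smallNRS} is the hypothesis of \cite[Theorem 3.1]{NRS1}. It presupposes $0\notin\partial\Omega$, so that $\sigma$ has a trace in $H^{1/2}(\partial\Omega)^3$. The further assumptions made there, namely $\partial\Omega\in C^{2,1}$, $v_*\times n\in H^{1/2}(\partial\Omega)^3$ and $\Phi\ne0$, are not needed. The constants in \cite{NRS1} also depend on the fixed parameter $\alpha$, through \cite[Lemma 4.1]{NRS1}. Remark \ref{rem:alpha} makes this dependence explicit for $c_0$.
\end{remark}

\begin{remark}\label{rem:coef}
The estimate in \cite[Theorem 3.1]{NRS1} is printed as
\begin{equation}\label{eq:printed}
\|\D(v)\|_{2,\Omega}+\alpha\|[v-V]_\tau\|_{2,\partial\Omega}
\le C\big(\|v_*\cdot n\|_{1,2,\Omega}+\Rey\,\|v_*\cdot n\|_{1,2,\Omega}^2\big)+\alpha\|[v_*]_\tau\|_{2,\partial\Omega}.
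\end{equation}
Here $\|v_*\cdot n\|_{1,2,\Omega}$ stands for the norm of an extension, and is comparable to $\|v_*\cdot n\|_{1/2,2,\partial\Omega}$. Estimate \eqref{eq:est} dispenses with the quadratic term, but it has the constant $C$ in front of the last term. The a priori bound derived in \cite[Section 4.3]{NRS1} also has a factor there. This correction is unavoidable: with the coefficient $1$, inequality \eqref{eq:printed} is false in general (Proposition \ref{prop:coef}).
\end{remark}

\section{Steady self-propelled motion in a Navier--Stokes fluid}\label{sec:proof}

We abbreviate
\[
g=v_*\cdot n,\qquad h=[v_*]_\tau,\qquad \delta=\|g\|_{1/2,2,\partial\Omega},\qquad X=H^{1,0}_\rho(\Omega)^3\times\mc R .
\]
Bold letters denote elements of $X$. Thus $\bm v=(v,V)$ with $V=\xi+\omega\times x$, and $\bm\varphi=(\varphi,\varphi_{\mc S})$ with $\varphi_{\mc S}=a_\varphi+b_\varphi\times x$. The test space is
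\[
\mc C=\{\bm\varphi\in X:\ \varphi\text{ has bounded support},\ \nabla\cdot\varphi=0\text{ in }\Omega,\ (\varphi-\varphi_{\mc S})\cdot n=0\text{ on }\partial\Omega\}.
\]
On $X$ we consider the dissipation form
\[
\langle\bm v,\bm\varphi\rangle=2\int_\Omega\D(v):\D(\varphi)\dx+\alpha\int_{\partial\Omega}(v-V)\cdot(\varphi-\varphi_{\mc S})\dS,
\qquad \|\bm v\|_X=\langle\bm v,\bm v\rangle^{1/2}.
\]
For $\bm v\in X$ and $\bm\varphi\in\mc C$, the inertial terms are collected in
\begin{align*}
N(\bm v;\bm\varphi)={}&\int_\Omega\big\{[((v-V)\cdot\nabla)\varphi]\cdot v-(\omega\times v)\cdot\varphi\big\}\dx
-\int_{\partial\Omega}g\,v\cdot(\varphi-\varphi_{\mc S})\dS\\
&+m(\xi\times\omega)\cdot a_\varphi+(J_0\omega\times\omega)\cdot b_\varphi .
\end{align*}

\begin{definition}\label{def:weak}
A pair $\bm v\in X$ is a weak solution of \eqref{eq:NS} if $\nabla\cdot v=0$ in $\Omega$, $(v-V)\cdot n=g$ on $\partial\Omega$, and
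\begin{equation}\label{eq:weak}
E(\bm v;\bm\varphi):=\langle\bm v,\bm\varphi\rangle-\Rey\,N(\bm v;\bm\varphi)-\alpha\int_{\partial\Omega}h\cdot(\varphi-\varphi_{\mc S})\dS=0
\qquad\text{for all }\bm\varphi\in\mc C.
\end{equation}
\end{definition}

Since $\varphi-\varphi_{\mc S}$ is tangential, the boundary integrals in \eqref{eq:weak} involve only tangential parts. Hence \eqref{eq:weak} is the identity in \cite[Definition 4.1]{NRS1}. It is imposed there only for smooth $\varphi$, so our weak solutions are also weak solutions in that sense.

In the three lemmas below, $C$ depends only on $\Omega$.

\begin{lemma}\label{lem:korn}
Every $(u,V)\in X$ satisfies
\begin{gather}
\|\nabla u\|_{2,\Omega}+\|u/\rho\|_{2,\Omega}+\|u\|_{6,\Omega}+\|u\|_{4,\partial\Omega}\le C\|\D(u)\|_{2,\Omega},\label{eq:korn}\\
|\xi|+|\omega|\le C\big(\|\D(u)\|_{2,\Omega}+\|u-V\|_{2,\partial\Omega}\big).\label{eq:rigid}
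\end{gather}
Consequently $\|\cdot\|_X$ is an equivalent Hilbert norm on $X$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ has bounded support. Choose $Z\in\mc R$ by (K) in $\Omega_{R_0}$. Extend $(u-Z)|_{\Omega_{R_0}}$ to a field $z\in H^1(\R^3)^3$ with $\|z\|_{1,2,\R^3}\le C\|\D(u)\|_{2,\Omega}$. The formulas
\[
\tilde u=u\ \text{ in }\Omega,\qquad \tilde u=Z+z\ \text{ in }B_{R_0}
\]
agree on $\Omega_{R_0}$ and define a compactly supported $\tilde u\in H^1(\R^3)^3$. In the body, $\D(\tilde u)=\D(z)$. Integration by parts in $\R^3$ therefore gives
\[
\|\nabla\tilde u\|_{2,\R^3}^2+\|\nabla\cdot\tilde u\|_{2,\R^3}^2=2\|\D(\tilde u)\|_{2,\R^3}^2\le C\|\D(u)\|_{2,\Omega}^2 .
\]
Now \eqref{eq:korn} follows from the Hardy and Sobolev inequalities for $\tilde u$ and the trace embedding $H^1(\Omega_{R_0})\to L^4(\partial\Omega)$.

The zero set of a nonzero rigid velocity is empty or a line, so $\|\cdot\|_{2,\partial\Omega}$ is a norm on the finite-dimensional space $\mc R$. Hence
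\[
|\xi|+|\omega|\le C\|V\|_{2,\partial\Omega}\le C\big(\|u\|_{2,\partial\Omega}+\|u-V\|_{2,\partial\Omega}\big),
\]
and \eqref{eq:korn} yields \eqref{eq:rigid}.
\end{proof}

\subsection{Extension of the normal datum}

\begin{lemma}\label{lem:ext}
There is a solenoidal field $w\in H^1(\Omega)^3$ with $w=gn$ on $\partial\Omega$ such that
\begin{gather}
\|w\|_{1,2,\Omega}+\|\nabla w\|_{3/2,\Omega}+\|\nabla w\|_{6/5,\Omega}\le C\delta,\label{eq:w}\\
((\omega\times x)\cdot\nabla)w=\omega\times w\qquad\text{for }|x|>R_0\text{ and all }\omega\in\R^3.\label{eq:rot}
\end{gather}
\end{lemma}

\begin{proof}
Since $n$ is Lipschitz, $\|gn\|_{1/2,2,\partial\Omega}+|\Phi|\le C\delta$. The datum equal to $gn$ on $\partial\Omega$ and to $-\Phi\sigma$ on $\partial B_{R_0}$ has total flux $\Phi-\Phi=0$. Let $w$ be its solenoidal extension to $\Omega_{R_0}$ given by (S), and put $w=-\Phi\sigma$ for $|x|\ge R_0$. The traces match on $\partial B_{R_0}$, so $w$ is solenoidal in $\Omega$. The bound \eqref{eq:w} follows from (S), $|\sigma|\le C|x|^{-2}$ and $|\nabla\sigma|\le C|x|^{-3}$. Finally, \eqref{eq:rot} holds because $\sigma$ is a radial function times $x$, and $(\omega\times x)\cdot\nabla$ annihilates radial functions.
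\end{proof}

We write $\bm w=(w,0)\in X$.

\begin{lemma}\label{lem:N}
For every $\bm u=(u,V)\in\mc C$,
\begin{equation}\label{eq:N}
|N(\bm u+\bm w;\bm u)|\le C\delta\,\big(\|\D(u)\|_{2,\Omega}+\delta\big)\big(\|\D(u)\|_{2,\Omega}+|\xi|+|\omega|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u+w$. The field $v-V$ is solenoidal with normal trace $g$, and $u$ has bounded support. The divergence theorem applied to $(\frac12|u|^2+u\cdot w)(v-V)$ gives
\[
\int_\Omega[((v-V)\cdot\nabla)u]\cdot v\dx=\int_{\partial\Omega}g\big(\tfrac12|u|^2+u\cdot w\big)\dS-\int_\Omega[((v-V)\cdot\nabla)w]\cdot u\dx .
\]
Moreover $(\omega\times v)\cdot u=(\omega\times w)\cdot u$, and the terms of $N$ containing $m$ and $J_0$ vanish. Therefore
\begin{equation}\label{eq:identity}
N(\bm u+\bm w;\bm u)=\int_{\partial\Omega}g\big(v\cdot V-\tfrac12|u|^2\big)\dS-\int_\Omega f\cdot u\dx,
\end{equation}
where
\[
f=(v\cdot\nabla)w-(\xi\cdot\nabla)w-\big[((\omega\times x)\cdot\nabla)w-\omega\times w\big].
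\]
By \eqref{eq:rot}, the bracket vanishes for $|x|>R_0$. H\"older's inequality and \eqref{eq:w} then give
\[
\|f\|_{6/5,\Omega}\le C\delta\big(\|v\|_{6,\Omega}+|\xi|+|\omega|\big).
\]
Since $\|g\|_{2,\partial\Omega}\le C\delta$, the right side of \eqref{eq:identity} is bounded in absolute value by
\[
C\delta\Big[\|v\|_{4,\partial\Omega}(|\xi|+|\omega|)+\|u\|_{4,\partial\Omega}^2+\big(\|v\|_{6,\Omega}+|\xi|+|\omega|\big)\|u\|_{6,\Omega}\Big].
\]
Apply \eqref{eq:korn} to $u$ and to $v$, and use $\|\D(v)\|_{2,\Omega}\le\|\D(u)\|_{2,\Omega}+C\delta$.
\end{proof}

\subsection{Finitely many test functions and existence of a weak solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v_*=0$, take $\bm v=0$. Assume from now on that $v_*\neq0$.

\smallskip\noindent
\emph{Step 1: the a priori bound.} By \eqref{eq:N} and \eqref{eq:rigid}, there is $C_*=C_*(\Omega,\alpha)$ such that
\begin{equation}\label{eq:Cstar}
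|N(\bm u+\bm w;\bm u)|\le C_*\delta\,(\|\bm u\|_X+\delta)\|\bm u\|_X\qquad\text{for all }\bm u\in\mc C.
\end{equation}
Set
\[
c_0=\frac1{2C_*},\qquad M=\delta+2\|\bm w\|_X+2\sqrt\alpha\,\|h\|_{2,\partial\Omega}>0 .
\]
If $\Rey\,\delta\le c_0$, then for all $\bm u\in\mc C$,
\begin{equation}\label{eq:coercive}
\begin{aligned}
E(\bm u+\bm w;\bm u)&\ge\Big(\|\bm u\|_X-\|\bm w\|_X-\tfrac12(\|\bm u\|_X+\delta)-\sqrt\alpha\,\|h\|_{2,\partial\Omega}\Big)\|\bm u\|_X\\
&=\tfrac12(\|\bm u\|_X-M)\|\bm u\|_X .
\end{aligned}
\end{equation}
Consider the sets
\begin{gather*}
K=\{\bm v\in X:\ \nabla\cdot v=0\text{ in }\Omega,\ (v-V)\cdot n=g\text{ on }\partial\Omega,\ \|\bm v-\bm w\|_X\le M\},\\
K_{\bm\varphi}=\{\bm v\in K:\ E(\bm v;\bm\varphi)=0\},\qquad\bm\varphi\in\mc C .
\end{gather*}
We show that the sets $K_{\bm\varphi}$ have a common point.

\smallskip\noindent
\emph{Step 2: finitely many of them intersect.} Let $F$ be the span of $\bm\varphi_1,\dots,\bm\varphi_k\in\mc C$. Define $P:F\to F$ by
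\[
\langle P(\bm u),\bm\varphi\rangle=E(\bm u+\bm w;\bm\varphi)\qquad\text{for all }\bm\varphi\in F.
\]
The map $P$ is polynomial, and $\langle P(\bm u),\bm u\rangle\ge0$ for $\|\bm u\|_X=M$ by \eqref{eq:coercive}. By (B) it has a zero $\bm u$ with $\|\bm u\|_X\le M$. Then $\bm u+\bm w\in K_{\bm\varphi_1}\cap\dots\cap K_{\bm\varphi_k}$.

\smallskip\noindent
\emph{Step 3: all of them intersect.} The set $K$ is closed, bounded and convex in the separable Hilbert space $X$. It is therefore compact and metrizable in the weak topology.

Fix $\bm\varphi\in\mc C$, and choose $R\geq R_0$ with $\operatorname{supp}\varphi\subset B_R$. Suppose that $\bm v_j\rightharpoonup\bm v$ in $K$. Then $\xi_j\to\xi$, $\omega_j\to\omega$ and, by Rellich's theorem, $v_j\to v$ in $L^4(\Omega_R)$. Since $\varphi\in H^1(\Omega_R)^3$, the volume integral in $N(\bm v_j;\bm\varphi)$ converges, and so do the terms containing $m$ and $J_0$. All other terms of $E(\cdot\,;\bm\varphi)$ are constant or bounded linear functionals on $X$; for the boundary integral in $N$ this follows from the $L^4(\partial\Omega)$ bound in \eqref{eq:korn}. Thus $E(\bm v_j;\bm\varphi)\to E(\bm v;\bm\varphi)$, and $K_{\bm\varphi}$ is weakly closed.

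By Step 2 and compactness, there is $\bm v\in\bigcap_{\bm\varphi\in\mc C}K_{\bm\varphi}$. This is a weak solution. It satisfies
\[
\|\bm v\|_X\le M+\|\bm w\|_X\le C(\Omega,\alpha)\big(\delta+\alpha\|h\|_{2,\partial\Omega}\big),
\]
which together with \eqref{eq:rigid} gives \eqref{eq:est}.

\smallskip
For the last assertion, write $g=n\cdot(gn-\Phi\sigma)+\Phi\,n\cdot\sigma$. Then
\[
\delta\le C'\big(\|gn-\Phi\sigma\|_{1/2,2,\partial\Omega}+|\Phi|\big),\qquad C'=C'(\Omega),
\]
so \eqref{eq:smallNRS} implies \eqref{eq:small} when $C_1=C_2=c_0/(2C')$. The same argument applies if the sign or the pole of $\sigma$ is changed, as is done in \cite[Section 4.2]{NRS1}.
\end{proof}

\begin{remark}\label{rem:alpha}
The parameter $\alpha$ enters \eqref{eq:Cstar} only through the bound $|\xi|+|\omega|\le C(\Omega)(1+\alpha^{-1/2})\|\bm u\|_X$. One can therefore take $c_0=c(\Omega)\min\{1,\sqrt\alpha\}$. If no nonzero rigid velocity is tangent to $\partial\Omega$, then for $\bm u\in\mc C$,
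\[
|\xi|+|\omega|\le C(\Omega)\|V\cdot n\|_{2,\partial\Omega}=C(\Omega)\|u\cdot n\|_{2,\partial\Omega}\le C(\Omega)\|\D(u)\|_{2,\Omega}.
\]
So, unless $\mc B_0$ is a body of revolution, $c_0$, $C_1$ and $C_2$ can be chosen independently of $\alpha$.
\end{remark}

\section{The coefficient of the tangential datum}\label{sec:const}

We justify the claim in Remark \ref{rem:coef}. For small $\varepsilon$, the data below satisfy all the hypotheses of \cite[Theorem 3.1]{NRS1}, and the right side of \eqref{eq:printed} is $\alpha\|h\|_{2,\partial\Omega}+O(\varepsilon)$. The proof uses a single smooth test function, so it also applies to weak solutions in the sense of \cite{NRS1}.

\begin{proposition}\label{prop:coef}
Let $\mc B_0=\overline{B_r}$ with $r$ sufficiently large. There is a smooth tangential field $h$ on $\partial\Omega$ with the following property. For each $A>0$ and all sufficiently small $\varepsilon>0$, problem \eqref{eq:NS} with $\Rey=\varepsilon$ and $v_*=h+\varepsilon n$ has no weak solution satisfying
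\begin{equation}\label{eq:false}
\|\D(v)\|_{2,\Omega}+\alpha\|[v-V]_\tau\|_{2,\partial\Omega}\le A\varepsilon+\alpha\|h\|_{2,\partial\Omega}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi\in C_0^\infty(\R)$ with $\chi(1)=1$, and set
\[
\varphi(x)=\chi(|y|)\,y_3\;\mathsf e_3\times y,\qquad y=x/r,\qquad h=\varphi|_{\partial\Omega}.
\]
The field $\varphi$ is solenoidal and tangent to $\partial\Omega$, so $(\varphi,0)\in\mc C$. By scaling, $\kappa:=2\|\D(\varphi)\|_{2,\Omega}/\|h\|_{2,\partial\Omega}$ is proportional to $r^{-1/2}$. Fix $r$ so large that $\kappa<1$. The field $h$ is even and has mean zero, so it is orthogonal to $\mc R$ in $L^2(\partial\Omega)^3$.

Suppose that weak solutions satisfying \eqref{eq:false} exist along a sequence $\varepsilon\to0$. Since $(v-V)\cdot n=\varepsilon$, they are bounded in $X$. Testing with $(\varphi,0)$ thus gives
\begin{equation}\label{eq:test}
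\alpha\|h\|_{2,\partial\Omega}^2=2\int_\Omega\D(v):\D(\varphi)\dx+\alpha\int_{\partial\Omega}[v-V]_\tau\cdot h\dS+O(\varepsilon).
\end{equation}
The last integral equals $\int_{\partial\Omega}v\cdot h\dS$. By \eqref{eq:korn}, the right side of \eqref{eq:test} is therefore at most $C\|\D(v)\|_{2,\Omega}+O(\varepsilon)$. Hence $\|\D(v)\|_{2,\Omega}$ stays bounded away from zero.

On the other hand, the Cauchy--Schwarz inequality in \eqref{eq:test}, followed by \eqref{eq:false}, gives
\begin{align*}
\alpha\|h\|_{2,\partial\Omega}&\le\kappa\|\D(v)\|_{2,\Omega}+\alpha\|[v-V]_\tau\|_{2,\partial\Omega}+O(\varepsilon)\\
&\le\alpha\|h\|_{2,\partial\Omega}-(1-\kappa)\|\D(v)\|_{2,\Omega}+O(\varepsilon).
\end{align*}
So $\|\D(v)\|_{2,\Omega}\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} F.~E. Browder, \emph{Nonlinear elliptic boundary value problems}, Bull. Amer. Math. Soc. \textbf{69} (1963), 862--874.

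\bibitem{Fr} J. Franc\r{u}, \emph{Weakly continuous operators. Applications to differential equations}, Appl. Math. \textbf{39} (1994), 45--56.

\bibitem{Fu} H. Fujita, \emph{On the existence and regularity of the steady-state solutions of the Navier--Stokes equation}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{9} (1961), 59--102.

\bibitem{Ga99} G.~P. Galdi, \emph{On the steady self-propelled motion of a body in a viscous incompressible fluid}, Arch. Ration. Mech. Anal. \textbf{148} (1999), 53--88.

\bibitem{G} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{KO} V.~A. Kondrat'ev and O.~A. Oleinik, \emph{Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities}, Russian Math. Surveys \textbf{43} (1988), no.~5, 65--119.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

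\bibitem{NRRS} \v S. Ne\v casov\'a, M. Ramaswamy, A. Roy and A. Schl\"omerkemper, \emph{Self-propelled motion of a rigid body inside a density dependent incompressible fluid}, Math. Model. Nat. Phenom. \textbf{16} (2021); arXiv:1910.05229.

\bibitem{NRS1} \v S. Ne\v casov\'a, A. Roy and A.~L. Silvestre, \emph{Steady self-propelled motion of a rigid body in a viscous fluid with Navier-slip boundary conditions}, arXiv:2512.24510 (2025).

\bibitem{NRS2} \v S. Ne\v casov\'a, A. Roy and A.~L. Silvestre, \emph{Steady motion of a self-propelled body in a viscous fluid: Dirichlet boundary conditions with nonzero flux}, arXiv:2607.22492 (2026).

\bibitem{OSY} O.~A. Oleinik, A.~S. Shamaev and G.~A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, Amsterdam, 1992.

\bibitem{PS} G. Planas and F. Sueur, \emph{On the ``viscous incompressible fluid + rigid body'' system with Navier conditions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 55--80.

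\bibitem{Se} D. Serre, \emph{Chute libre d'un solide dans un fluide visqueux incompressible. Existence}, Japan J. Appl. Math. \textbf{4} (1987), 99--110.

\bibitem{We} H.~F. Weinberger, \emph{On the steady fall of a body in a Navier--Stokes fluid}, Proc. Sympos. Pure Math., vol.~23, Amer. Math. Soc., Providence, RI, 1973, 421--439.

\end{thebibliography}

\end{document}
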